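\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of the ultra high order cumulant bounds]{A short proof of the ultra high order cumulant bounds for polynomials in random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bao and Munoz George bounded, for all $r\geq3$ and all $N$, the $r$-th cumulant of the trace of a degree $M$ polynomial in $N\times N$ Wigner and deterministic matrices, and deduced three quantitative forms of the CLT. We prove their bounds by one short induction that treats GUE, GOE and Wigner matrices together. Each term in the expansion of the cumulant is a connected diagram. Its cycles can be cut at no cost by averaging over a random unitary matrix, and pruning a leaf of the remaining tree gains a factor $N^{-1/2}$, or $N^{-1}$ in the Gaussian case. The entries need not be symmetric or identically distributed, and the factor $r!^{3M}$ in the general Wigner bound improves to $r!^{M}$.
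\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's asymptotic freeness \cite{V} describes the trace of a polynomial in large random matrices to first order. The fluctuations are the subject of second and higher order freeness \cite{MS1,CMSS}. For GUE matrices of size $N$, the genus expansion shows that the $r$-th cumulant of such a trace is $O(N^{2-r})$ for each fixed $r$, and a CLT follows. The CLT for polynomials in Wigner and deterministic matrices is treated in \cite{MMPS}, and cumulants of fixed order for Wigner matrices in \cite{MM}.

To make the CLT quantitative by the method of cumulants \cite{SS,DJS}, one must also control the dependence on $r$. This was achieved by Bao and Munoz George \cite{BM}. For a polynomial of degree $M$, and up to a factor exponential in $r$, their bound is $r!^{M/2}N^{2-r}$ for GUE/GOE and $r!^{3M}N^{1-r/2}$ for Wigner matrices whose entries have vanishing odd cumulants. They lower $3M$ to $M$ when the entrywise absolute values of the deterministic matrices have bounded operator norm. Their proof rests on the Mingo--Speicher bound for graph sums \cite{MS2}. They estimate its exponent by a double induction for GUE, and by another one when transposes are present. The Wigner case is then reduced to these by extracting a pairing from an even partition, gluing graphs, and M\"obius inversion. More recently, cumulants of fixed order have been studied for smooth statistics of the classical ensembles \cite{CN} and for the resolvent of a Wigner matrix \cite{EK}. We know of no other proof of the bounds of \cite{BM}.

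Here we derive all of these bounds from a single elementary estimate, Theorem \ref{thm:diagram}. It uses no theorem on graph sums, no genus count and no M\"obius inversion. Beyond the basic properties of cumulants, the only result quoted in our proof of the cumulant bounds is the classical formula for cumulants of products. The proof also removes the assumption on odd cumulants, whose weakening was left open in \cite[Remark 1.3]{BM}, and it gives $r!^M$ with no extra hypothesis on the deterministic matrices.

\subsection{Preliminaries}

Let $\cP(n)$ be the lattice of partitions of $[n]=\{1,\dots,n\}$, with join $\vee$ and largest element $1_n$. The mixed cumulants $\kappa_n$ are determined by
\[
\E(\xi_1\cdots\xi_n)=\sum_{\tau\in\cP(n)}\prod_{B\in\tau}\kappa_{|B|}(\xi_l:l\in B),
\]
and $\kappa_n(\xi)$ stands for $\kappa_n(\xi,\dots,\xi)$. Cumulants are multilinear, and they vanish when their arguments split into two nonempty independent families. They are invariant under shifts for $n\geq2$, and they vanish on jointly Gaussian variables for $n\geq3$.

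\begin{definition}\label{def:wigner}
A \emph{Wigner matrix} is a self-adjoint matrix $X=N^{-1/2}(x_{ab})_{a,b=1}^N$ such that the $x_{ab}$, $a\leq b$, are independent and centered, and for some constant $\mathsf C\geq1$,
\begin{equation}\label{eq:entries}
|\kappa_n(\xi_1,\dots,\xi_n)|\leq \mathsf C^n n!
\qquad\text{for all $n,a,b$ and all }\xi_1,\dots,\xi_n\in\{x_{ab},\overline{x_{ab}}\}.
\end{equation}
It is a GUE matrix if $x_{ab}$ is standard complex Gaussian for $a<b$ and $x_{aa}\sim\mathcal N(0,1)$. It is a GOE matrix if $x_{ab}\sim\mathcal N(0,1)$ for $a<b$ and $x_{aa}\sim\mathcal N(0,2)$.
\end{definition}

This class contains the Wigner matrices of \cite[Definition 1.2]{BM}. Let $\mathcal X=(X_i)$ be independent Wigner matrices and let $\mathcal D$ be a family of deterministic $N\times N$ matrices. We fix a polynomial $P(\mathcal X,\mathcal D)$ that is a sum of $t$ monomials of the form
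\[
X_{i_1}D_{j_1}\cdots X_{i_d}D_{j_d},\qquad 1\leq d\leq M,\quad D_{j_1},\dots,D_{j_d}\in\mathcal D,
\]
in which indices may repeat. The random variables of interest are
\[
\mathbf X=\Tr P(\mathcal X,\mathcal D)-\E\Tr P(\mathcal X,\mathcal D),
\qquad \mathfrak X=\mathbf X/\sqrt{\Var\mathbf X}.
\]

\subsection{Main results}

Writing $\|\cdot\|$ for the operator norm, we use the three conditions of \cite{BM}.
\begin{itemize}
\item[$(\mathbf C_1)$] The deterministic matrices in $P$ satisfy $\|D_j\|\leq K$ for a constant $K\geq1$.
\item[$(\mathbf C_2)$] $\Var\mathbf X>\mathfrak c$ for a constant $\mathfrak c\in(0,1]$.
\item[$(\mathbf C_3)$] The matrix $P(\mathcal X,\mathcal D)$ is self-adjoint.
\end{itemize}

\begin{theorem}\label{thm:gauss}
Let $\mathcal X$ consist of GUE or GOE matrices and assume $\mathbf C_1$. There is $\theta_1=\theta_1(K,M,t)\in(0,1)$ such that, for all $N\geq1$ and $r\geq3$,
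\[
|\kappa_r(\mathbf X)|\leq\frac{r!^{M/2}}{(\theta_1N)^{r-2}}.
\]
\end{theorem}

\begin{theorem}\label{thm:wigner}
Let $\mathcal X$ consist of Wigner matrices and assume $\mathbf C_1$. There is $\theta_2=\theta_2(K,M,\mathsf C,t)\in(0,1)$ such that, for all $N\geq1$ and $r\geq3$,
\[
|\kappa_r(\mathbf X)|\leq\frac{r!^{M}}{(\theta_2\sqrt N)^{r-2}}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:gauss} is \cite[Theorem 1.4]{BM}. Theorem \ref{thm:wigner} implies both assertions of \cite[Theorem 1.6]{BM}, since it is the sharper of the two without the condition $\mathbf C_1'$ imposed there. The power of $N$ is attained by $\kappa_r(\Tr X)=N^{1-r/2}\kappa_r(x_{11})$ when the diagonal entries are identically distributed.
\end{remark}

The quantitative laws have the same form in the two cases. Set
\begin{equation}\label{eq:parameters}
(\beta,\Lambda)=
\begin{cases}
(M/2,\,N)&\text{for GUE or GOE, with $M\geq2$},\\
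(M,\,\sqrt N)&\text{for Wigner matrices},
\end{cases}
\qquad R=\Lambda^{1/(2\beta-1)},
\end{equation}
and let $Z\sim\mathcal N(0,1)$.

\begin{theorem}\label{thm:clt}
Assume $\mathbf C_1$--$\mathbf C_3$. The following statements hold, where $A$ is an absolute constant, while $c>0$ and the implied constants depend only on $K,M,\mathsf C,\mathfrak c,t$.

(i) (CLT with Cram\'er correction) For $0\leq x<cR$,
\[
\PP(\mathfrak X\geq x)=e^{L(x)}\,\PP(Z\geq x)\Big(1+O\Big(\frac{x+1}{R}\Big)\Big),
\qquad L(x)=O(x^3/R).
\]

(ii) (Berry--Esseen bound) $\sup_x|\PP(\mathfrak X\leq x)-\PP(Z\leq x)|=O(1/R)$.

(iii) (Concentration) For $x\geq0$,
\[
\PP(\mathfrak X\geq x)\leq A\exp\Big(-\frac12\,\frac{x^2}{2+x^{2-1/\beta}(c\Lambda)^{-1/\beta}}\Big).
\]
\end{theorem}

\begin{remark}
The proof also allows any larger fixed $\beta$, such as $3M$, so this contains \cite[Theorems 1.8 and 1.9]{BM}. The range of $x$ in \cite[Theorem 1.9(i)]{BM} is printed with $N$ in place of $\sqrt N$. This makes no difference, because (i) is trivially true for $x\geq cR$. There one may take $L(x)=-\log\PP(Z\geq x)=O(1+x^2)=O(x^3/R)$, and $(x+1)/R$ is bounded below.
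\end{remark}

\subsection{Proof strategy}

As in \cite{BM}, we begin with the formula for cumulants of products. It writes the cumulant of $r$ traces as a sum over the partitions of the random factors that connect all the traces. Each block of a partition carries one pair of summation indices $(a,b)$. We keep the cumulant of the block as a bounded weight $w_{ab}$, and we never ask which indices coincide.

The blocks and the traces form a connected bipartite graph. To remove an edge of a cycle, we write the matrix unit on that edge as a weighted average of unitary matrices. The unitary is absorbed by the neighbouring deterministic matrices, and its coefficient by the weight. When no cycle is left, some trace contains only one matrix unit. That trace is $N^{-1/2}$ times an entry of a bounded matrix, and the entry is absorbed by the weight as well. After $r-2$ such gains two traces remain, and the Cauchy--Schwarz inequality ends the proof.

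The ingredients are familiar. The averaging identity is the completeness relation for a unitary operator basis, which goes back to Schwinger \cite{Sch}. Severing an edge of a tensor network by an expansion of this kind resembles wire cutting in quantum computation \cite{PHOW,L}. Summing over a spanning tree from its leaves is standard in cluster expansions. What we add is the observation that a suitable choice between two random unitaries keeps both the weights and the operator norms bounded by $1$.

\subsection{Organization}

Section \ref{sec:diagrams} defines the diagrams and the two random unitaries. Section \ref{sec:expansion} expands the cumulants into diagrams, and Section \ref{sec:value} bounds a single diagram. Section \ref{sec:bounds} sums these bounds to prove Theorems \ref{thm:gauss} and \ref{thm:wigner}. Theorem \ref{thm:clt} is deduced in Section \ref{sec:laws}.

\section{Diagrams and random unitaries}\label{sec:diagrams}

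All matrices are $N\times N$. We write $E_{ab}$ for the matrix units, $\circ$ for the entrywise product, $\overline A$ for the entrywise conjugate and $\|A\|_2$ for the Hilbert--Schmidt norm. For $\epsilon\in\{1,\top\}$, the matrix $A^\epsilon$ is $A$ or its transpose. Transposition preserves both norms, and
\begin{equation}\label{eq:norms}
\max_{a,b}|A_{ab}|\leq\|A\|\leq\|A\|_2\leq\sqrt N\,\|A\|.
\end{equation}

\subsection{Sums associated with diagrams}

\begin{definition}
A \emph{diagram} $\Gamma$ consists of
\begin{itemize}
\item a finite ordered set of \emph{slots}, each slot $l$ carrying a matrix $D_l$ and a mark $\epsilon_l\in\{1,\top\}$;
\item a partition $\gamma$ of the slots into sets called \emph{traces};
\item a partition $\tau$ of the slots into \emph{blocks} of size at least $2$, each block $B$ carrying a matrix $w^B$ called its \emph{weight}.
\end{itemize}
Its \emph{value} is
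\begin{equation}\label{eq:value}
V(\Gamma)=\sum_{(a_B,b_B)_{B\in\tau}}\ \prod_{B\in\tau}w^B_{a_Bb_B}\ \prod_{I\in\gamma}\Tr\prod_{l\in I}e_lD_l,
\qquad e_l=N^{-1/2}E_{a_Bb_B}^{\epsilon_l}\ \text{ for }l\in B.
\end{equation}
Each pair $(a_B,b_B)$ runs freely over $[N]^2$, and matrices are multiplied in the order of their slots.

The \emph{graph} of $\Gamma$ is the bipartite multigraph whose vertices are the traces and the blocks, in which each slot is an edge from its trace to its block. We call $\Gamma$ \emph{connected} if this graph is connected, that is, if $\tau\vee\gamma$ has one block. We call $\Gamma$ \emph{normalized} if $\|D_l\|\leq1$ and $|w^B_{ab}|\leq1$ for all $l,B,a,b$. We call it \emph{Gaussian} if, for every block, $|B|=2$ and $w^B_{ab}$ does not depend on $(a,b)$.
\end{definition}

\begin{example}
Take $r$ traces with one slot each, a single block, and all marks equal to $1$. The graph is a star, and $V(\Gamma)=N^{-r/2}\sum_{a,b}w_{ab}\prod_l(D_l)_{ba}$. This equals $N^{1-r/2}$ if all $w_{ab}=1$ and every $D_l$ is the identity.
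\end{example}

\subsection{Two random unitary matrices}

Let $u_1,\dots,u_N,v_1,\dots,v_N$ be uniform random signs and let $\sigma$ be a uniform permutation of $[N]$, all independent. Define the \emph{flat} and the \emph{sparse} random matrix $W$ by
\[
W_{ab}=N^{-1/2}u_av_b\,e^{2\pi\mathrm iab/N}
\qquad\text{and}\qquad
W_{ab}=u_a\mathbf 1_{\{\sigma(a)=b\}},
\]
respectively.

\begin{lemma}\label{lem:unitary}
In both cases $W$ is unitary, and $E_{ab}=N\,\E\big[\overline{W_{ab}}\,W\big]$ for all $a,b$.
\end{lemma}

\begin{proof}
Up to the signs of its rows and columns, $W$ is the Fourier matrix or a permutation matrix. In both cases $\E[\overline{W_{ab}}W_{cd}]=N^{-1}\delta_{ac}\delta_{bd}$, which is the asserted identity read at the entry $(c,d)$.
\end{proof}

\section{Expansion of the cumulants into diagrams}\label{sec:expansion}

We use the standard decomposition $X_i=G_i+G_i^*$, where $G_i=N^{-1/2}(g^{(i)}_{ab})$ and all the variables $g^{(i)}_{ab}$ are independent and centered.
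\begin{itemize}
\item For GUE (respectively GOE), the $g^{(i)}_{ab}$ are circular complex (respectively real) Gaussians with $\E|g^{(i)}_{ab}|^2=1/2$. This gives $X_i$ the required law.
\item For Wigner matrices, $g^{(i)}_{ab}$ equals $x^{(i)}_{ab}$ if $a<b$, $x^{(i)}_{aa}/2$ if $a=b$, and $0$ if $a>b$. These variables also satisfy \eqref{eq:entries}.
\end{itemize}
Let $\gamma=\{I_1,\dots,I_r\}$ be a partition of $[m]$ into intervals, and consider monomials
\begin{equation}\label{eq:monomials}
Y_k=\prod_{l\in I_k}H_lD_l,\qquad 1\leq k\leq r,
\end{equation}
where each $H_l$ is one of the matrices $G_i,G_i^*$, and each $D_l$ is deterministic with $\|D_l\|\leq K$. Thus
\[
H_l=N^{-1/2}\sum_{a,b}h_l(a,b)E_{ab}^{\epsilon_l},
\]
where $(h_l(a,b),\epsilon_l)$ is $(g^{(i)}_{ab},1)$ if $H_l=G_i$, and $(\overline{g^{(i)}_{ab}},\top)$ if $H_l=G_i^*$.

The formula of Leonov and Shiryaev \cite{LS}, see also \cite[Theorem 11.30]{NS}, states that random variables $\xi_1,\dots,\xi_m$ with all moments finite satisfy
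\begin{equation}\label{eq:LS}
\kappa_r\Big(\prod_{l\in I_1}\xi_l,\dots,\prod_{l\in I_r}\xi_l\Big)
=\sum_{\substack{\tau\in\cP(m)\\ \tau\vee\gamma=1_m}}\prod_{B\in\tau}\kappa_{|B|}(\xi_l:l\in B).
\end{equation}

\begin{lemma}\label{lem:expansion}
We have
\[
\kappa_r(\Tr Y_1,\dots,\Tr Y_r)=\sum_\tau V(\Gamma_\tau),
\]
where $\tau$ runs over the partitions of $[m]$ with no singleton and with $\tau\vee\gamma=1_m$. Here $\Gamma_\tau$ is the connected diagram with data $D_l,\epsilon_l,\gamma,\tau$ and weights
\[
w^B_{ab}=\kappa_{|B|}\big(h_l(a,b):l\in B\big).
\]
\end{lemma}

\begin{proof}
By multilinearity and \eqref{eq:LS}, the cumulant equals
\[
\sum_{\tau\vee\gamma=1_m}\ \sum_{(a_l,b_l)_{l\in[m]}}\ \prod_{B\in\tau}\kappa_{|B|}\big(h_l(a_l,b_l):l\in B\big)\ \prod_{k=1}^r\Tr\prod_{l\in I_k}N^{-1/2}E^{\epsilon_l}_{a_lb_l}D_l.
\]
The factor of a singleton vanishes because the entries are centered. By independence, the factor of a block $B$ vanishes unless the pair $(a_l,b_l)$ is the same for all $l\in B$. The remaining terms are those of \eqref{eq:value}.
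\end{proof}

\section{Upper bounds for $V(\cdot)$}\label{sec:value}

\begin{theorem}\label{thm:diagram}
Let $\Gamma$ be a connected normalized diagram with $r\geq2$ traces. Then
\[
|V(\Gamma)|\leq N^{1-r/2}.
\]
If $\Gamma$ is also Gaussian, then $|V(\Gamma)|\leq N^{2-r}$.
\end{theorem}

\begin{proof}
We argue by induction on the number of slots, using two ways to shorten \eqref{eq:value}.
\begin{itemize}
\item[(a)] To \emph{fill} a slot $l$ with a matrix $Q$, independent of the summation indices, is to replace $e_l$ by $Q$. If the trace of $l$ has another slot, we then delete $l$ and replace $D_p$ by $D_pQD_l$, where $p$ is the cyclic predecessor of $l$ in that trace. The new matrix has norm at most $1$ if $\|Q\|\leq1$.
\item[(b)] Suppose that a block has been reduced to one slot $l'$ and has weight $w'$. Its indices $(a,b)$ then occur only in $w'_{ab}e_{l'}$. Summing over them deletes the block and fills $l'$ with $(N^{-1/2}w')^{\epsilon_{l'}}$.
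\end{itemize}
Each reduction below leaves a connected graph with at least two traces. Every remaining trace therefore keeps a slot, as (a) requires. Once a slot $l$ is chosen, we write $B$ for its block, $w=w^B$ and $(a,b)=(a_B,b_B)$. If $|B|=2$, the other slot of $B$ is called $l'$.

\medskip
\noindent\emph{Case 1: the graph has a cycle}, possibly a pair of parallel edges. Let $l$ be an edge of the cycle. For either choice of $W$, Lemma \ref{lem:unitary} gives
\[
w_{ab}\,e_l=\E\big[w'_{ab}\,W^{\epsilon_l}\big],\qquad w'=\sqrt N\,w\circ\overline W.
\]
Hence $V(\Gamma)=\E\,V(\Gamma_W)$, where $\Gamma_W$ is obtained by filling $l$ with the unitary $W^{\epsilon_l}$ and giving $B\setminus\{l\}$ the weight $w'$.
\begin{itemize}
\item If $|B|\geq3$, take $W$ flat. Then $|w'_{ab}|=|w_{ab}|\leq1$.
\item If $|B|=2$, take $W$ sparse and apply (b). This fills $l'$ with $(w\circ\overline W)^{\epsilon_{l'}}$. That matrix has norm at most $1$, since each of its rows and columns has at most one nonzero entry, of modulus at most $1$.
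\end{itemize}
We have deleted an edge of a cycle and, if $|B|=2$, the resulting leaf $B$. So $\Gamma_W$ is connected and normalized, with $r$ traces and fewer slots. It is Gaussian if $\Gamma$ is, because no other block has changed. The induction hypothesis, applied for each outcome of $W$, gives both bounds.

\medskip
\noindent\emph{Case 2: the graph is a tree.} Blocks have degree at least $2$, so any leaf is a trace with a single slot $l$. Its factor in \eqref{eq:value} is
\[
\Tr(e_lD_l)=N^{-1/2}A_{ab},
\]
where $A$ is $D_l^\top$ or $D_l$. In particular $\|A\|\leq1$.

If $r=2$, every block is adjacent to both traces, so the tree consists of one block and two leaves. With $A'$ denoting the matrix of the second leaf, the Cauchy--Schwarz inequality and \eqref{eq:norms} give
\[
|V(\Gamma)|=N^{-1}\Big|\sum_{a,b}w_{ab}A_{ab}A'_{ab}\Big|\leq N^{-1}\|A\|_2\|A'\|_2\leq1.
\]
This proves both bounds in this case and starts the induction.

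If $r\geq3$, then $V(\Gamma)=N^{-1/2}V(\Gamma')$, where $\Gamma'$ is obtained by deleting the leaf and giving $B\setminus\{l\}$ the weight $w'=w\circ A$.
\begin{itemize}
\item If $|B|\geq3$, we only need to note that $|w'_{ab}|\leq1$.
\item If $|B|=2$, apply (b). This fills $l'$ with a matrix of norm
\[
N^{-1/2}\|w\circ A\|\leq N^{-1/2}\|w\circ A\|_2\leq N^{-1/2}\|A\|_2\leq1.
\]
\end{itemize}
So $\Gamma'$ is connected and normalized, with $r-1$ traces and fewer slots. By induction,
\[
|V(\Gamma)|\leq N^{-1/2}N^{1-(r-1)/2}=N^{1-r/2}.
\]
If $\Gamma$ is Gaussian, then $|B|=2$ and the entries of $w$ are all equal, so $\|w\circ A\|\leq1$. We may then take out the factor $N^{-1/2}$ in (b) as well, and fill $l'$ with $(w\circ A)^{\epsilon_{l'}}$. The resulting diagram is normalized and Gaussian, and therefore $|V(\Gamma)|\leq N^{-1}N^{2-(r-1)}=N^{2-r}$.
\end{proof}

\section{Upper bounds for the cumulants}\label{sec:bounds}

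It remains to count. After the substitution $X_i=G_i+G_i^*$, the polynomial $P$ has at most $2^Mt$ monomials. For $r\geq3$, multilinearity and shift invariance thus write $\kappa_r(\mathbf X)$ as a sum of at most $(2^Mt)^r$ cumulants $\kappa_r(\Tr Y_1,\dots,\Tr Y_r)$, with $Y_k$ as in \eqref{eq:monomials} and $m\leq Mr$. The multinomial theorem gives
\begin{equation}\label{eq:factorial}
m!\leq(Mr)!\leq M^{Mr}\,r!^M.
\end{equation}

\subsection{The Gaussian case}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
In Lemma \ref{lem:expansion} only pairings contribute, and each weight is identically $0$ or identically $1/2$. The diagrams are thus Gaussian, and they are normalized once each $D_l$ is divided by $K$. There are no pairings for odd $m$, and $(m-1)!!\leq\sqrt{m!}$ pairings for even $m$. By Theorem \ref{thm:diagram},
\[
|\kappa_r(\Tr Y_1,\dots,\Tr Y_r)|\leq K^m\sqrt{m!}\,N^{2-r}.
\]
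With \eqref{eq:factorial}, this yields
\[
|\kappa_r(\mathbf X)|\leq c_1^r\,r!^{M/2}N^{2-r},\qquad c_1=t\,(2K\sqrt M)^M.
\]
Since $r\leq3(r-2)$, we can take $\theta_1=c_1^{-3}$.
\end{proof}

\subsection{The Wigner case}

\begin{proof}[Proof of Theorem \ref{thm:wigner}]
The weight $w^B$ vanishes if $B$ involves two different matrices $G_i$. Otherwise $|w^B_{ab}|\leq\mathsf C^{|B|}|B|!$ by \eqref{eq:entries}. In either case $|w^B_{ab}|\leq(2\mathsf C)^{|B|}(|B|-1)!$. The value of a diagram is linear in each weight and in each $D_l$, so Lemma \ref{lem:expansion} and Theorem \ref{thm:diagram} give
\[
|\kappa_r(\Tr Y_1,\dots,\Tr Y_r)|
\leq(2\mathsf CK)^mN^{1-r/2}\sum_{\tau\in\cP(m)}\prod_{B\in\tau}(|B|-1)!
=(2\mathsf CK)^m\,m!\,N^{1-r/2}.
\]
The equality holds because the sum counts the permutations of $[m]$ according to their orbits. With \eqref{eq:factorial}, this yields
\[
|\kappa_r(\mathbf X)|\leq c_2^r\,r!^{M}N^{1-r/2},\qquad c_2=t\,(4\mathsf CKM)^M,
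\]
and we can take $\theta_2=c_2^{-3}$.
\end{proof}

\section{Statulevi\v{c}ius condition and quantitative laws}\label{sec:laws}

The passage from cumulant bounds to Theorem \ref{thm:clt} is the same as in \cite{BM}. It uses classical results of Rudzkis, Saulis and Statulevi\v{c}ius and of Bentkus and Rudzkis; see \cite[Chapter 2]{SS} and \cite[Theorems 2.1 and 2.3--2.5]{DJS}. Let $Y$ be a real random variable with mean $0$ and variance $1$. Suppose that, for some $\beta\geq1$ and $\Delta>0$,
\begin{equation}\label{eq:stat}
|\kappa_r(Y)|\leq r!^{\beta}/\Delta^{r-2}\qquad\text{for all }r\geq3,
\end{equation}
and put $\Delta_*=\Delta^{1/(2\beta-1)}$. Then
\begin{gather*}
\PP(Y\geq x)=e^{O(x^3/\Delta_*)}\,\PP(Z\geq x)\Big(1+O\Big(\frac{x+1}{\Delta_*}\Big)\Big)
\qquad(0\leq x<c_\beta\Delta_*),\\
\sup_x|\PP(Y\leq x)-\PP(Z\leq x)|=O(1/\Delta_*),\\
\PP(Y\geq x)\leq A\exp\Big(-\frac12\,\frac{x^2}{2+x^{2-1/\beta}\Delta^{-1/\beta}}\Big)\qquad(x\geq0).
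\end{gather*}
Here $A$ is absolute, while $c_\beta>0$ and the implied constants depend only on $\beta$. The last inequality is \cite[Theorem 2.5]{DJS} with $H=2$.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By $\mathbf C_3$, the variable $\mathfrak X$ is real. By $\mathbf C_2$, for $r\geq3$,
\[
|\kappa_r(\mathfrak X)|\leq\mathfrak c^{-r/2}|\kappa_r(\mathbf X)|\leq\mathfrak c^{-3(r-2)/2}|\kappa_r(\mathbf X)|.
\]
Theorems \ref{thm:gauss} and \ref{thm:wigner} now show that $\mathfrak X$ satisfies \eqref{eq:stat} with $\Delta=\mathfrak c^{3/2}\theta\Lambda$, where $\beta$ and $\Lambda$ are given by \eqref{eq:parameters} and $\theta$ is $\theta_1$ or $\theta_2$, respectively. The three estimates above become (i), (ii) and (iii).
\end{proof}

\end{document}
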